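\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{Ad}
\newcommand{\bb}{\mathfrak{b}}

\title{An elementary characterization of Pfister involutions\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Nokhodkar's theorem that an anisotropic orthogonal involution in characteristic two is totally decomposable exactly when every scalar extension of it is anisotropic or metabolic.
Both implications are obtained from linear algebra, the double centralizer theorem and Galois descent of subspaces.
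\end{abstract}

\section{Introduction}
Tensor products of quaternion algebras with involution, known as {\it totally decomposable} algebras with involution, are the natural counterpart of Pfister forms.
In characteristic not two, Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{bayer} proposed to recognize them, in degree $2^n$, by the property of being anisotropic or hyperbolic over every extension of the ground field.

For orthogonal involutions in characteristic two the question was taken up by A. Dolphin \cite{dolphin}.
Here `hyperbolic' has to be replaced by `metabolic', and the involution has to be anisotropic over the ground field (see \cite[(5.5)]{dolphin}).
The answer is the following theorem of A.-H. Nokhodkar \cite[(4.6)]{pf}.

\begin{thm}\label{main}
Let $F$ be a field of characteristic two and let $\sigma$ be an anisotropic orthogonal involution on a central simple $F$-algebra $A$ of degree $2^n$.
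Then the conditions below are equivalent.
\begin{itemize}
  \item [(1)] $(A,\sigma)$ is totally decomposable.
  \item [(2)] $(A,\sigma)_K$ is anisotropic or metabolic for all field extensions $K/F$.
\end{itemize}
\end{thm}

The implication $(1)\Rightarrow(2)$ is due to Dolphin \cite[(6.2)]{dolphin}, and the split case of $(2)\Rightarrow(1)$ comes from A. Laghribi's work on function fields \cite[(5.5)]{lagh}.
The proof in \cite{pf} starts from a decomposition over a splitting field, supplied by \cite[(8.3)]{dolphin}, and carries it down a tower of quadratic extensions.
It needs Teichm\"uller's theorem on algebras of exponent two, a descent theorem for Dolphin's Pfister invariant, and the theory of Frobenius subalgebras in \cite{mn2}.
A second proof was given in \cite[(4.6)]{sep}.
There the tower is replaced by descent of the alternator subalgebra of \cite{alt}.
This proof uses the direct part of an involution \cite{dolphin2}, and it still rests on \cite[(6.2) and (8.3)]{dolphin} and \cite[(4.6)]{mn2}.

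The purpose of this note is to prove Theorem \ref{main} without assuming any of these results, not even the split case.
We work with the set $P(A,\sigma)$ of symmetric elements whose square is a scalar.
Over a Galois splitting field, condition (2) shows directly that this set is a maximal subfield: each of its nonscalar elements is read off from a lagrangian over an inseparable quadratic extension (Lemma \ref{split}).
The set is visibly stable under the Galois group, so it descends to $F$ in one step.
Quaternion factors are then split off one at a time (Proposition \ref{dec}).
In particular, no Pfister form and no decomposition has to be constructed over the splitting field.
The implication $(1)\Rightarrow(2)$ is proved in Proposition \ref{dich}.

The plan of descending a canonical subalgebra is that of \cite{sep}, and the role of symmetric subalgebras with central squares was brought out in \cite{mn2}.
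Further sources are named next to the statements concerned.

\section{Preliminaries}
All fields have characteristic $2$, all algebras are finite-dimensional, and all involutions are of the first kind.
We write $[x,y]=xy+yx$, so that
\begin{equation}\label{comm}
[x,[x,y]]=[x^2,y].
\end{equation}

Let $(A,\sigma)$ be a central simple algebra with involution over a field $F$.
Put
\begin{gather*}
\sym(A,\sigma)=\{x\in A\mid\sigma(x)=x\},\qquad \alt(A,\sigma)=\{x+\sigma(x)\mid x\in A\},\\
P(A,\sigma)=\{u\in\sym(A,\sigma)\mid u^2\in F\}.
\end{gather*}
The involution $\sigma$ is {\it anisotropic} if $\sigma(x)x=0$ forces $x=0$, and {\it isotropic} if not.
An idempotent $e$ is {\it metabolic} if $\sigma(e)e=0$ and $\dim_FeA=\frac12\dim_FA$, and $\sigma$ is {\it metabolic} if such an idempotent exists.
The algebra $F$ counts as totally decomposable, with no factors.

We use the following textbook facts (see \cite{knus} and \cite{pierce}).
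\begin{itemize}
\item[(a)] The involution $\sigma$ is orthogonal if and only if $1\notin\alt(A,\sigma)$.
If $A$ is a quaternion algebra, then $\dim_F\sym(A,\sigma)=3$ (see \cite[(2.6)]{knus}).
\item[(b)] If $K\supseteq F$ is a subfield of $A$, its centralizer $C_A(K)$ is a central simple $K$-algebra of degree $\deg A/[K:F]$.
If $H\subseteq A$ is a central simple $F$-subalgebra, then so is $C_A(H)$, and $A\simeq H\otimes_FC_A(H)$.
\item[(c)] Elements $z,v\in A$ with $z^2+z\in F$, $v^2\in F^\times$ and $[z,v]=v$ generate a quaternion $F$-algebra.
In a quaternion algebra, an element of reduced trace zero has central square, and the centralizer of a noncentral element has dimension $2$.
\item[(d)] The algebra $A$ is split by some finite Galois extension of $F$.
If $L/F$ is finite Galois, every $L$-subspace $J$ of $A_L=A\otimes_FL$ which is stable under the Galois group satisfies $J=(J\cap A)\otimes_FL$.
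\end{itemize}

If $A$ is split and $\sigma$ is orthogonal, then $(A,\sigma)\simeq\ad(\bb)=(\End_F(V),\sigma_\bb)$, where $\sigma_\bb$ is adjoint to a nondegenerate, symmetric, non-alternating bilinear form $\bb$ on a vector space $V$.
The map $q(v)=\bb(v,v)$ is additive and satisfies $q(\lambda v)=\lambda^2q(v)$.
Since $\bb(xv,xw)=\bb(v,\sigma_\bb(x)xw)$, we have $\sigma_\bb(x)x=0$ exactly when $\bb$ vanishes on $xV\times xV$.
Thus $\sigma_\bb$ is anisotropic if and only if $q$ is injective.
Likewise, if $e$ is a metabolic idempotent, then $W=eV$ is a {\it lagrangian}, that is, $W=W^\perp$ and $\dim W=\frac12\dim V$.

\section{Symmetric subfields}
Our first result is the field case of \cite[(4.6)]{mn2}, and the passage from $y$ to $y^2$ in its proof is borrowed from that paper.
By working inside a quaternion algebra we can take $y$ symmetric, which makes Frobenius algebras and the extension of derivations unnecessary.

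\begin{prop}\label{dec}
Let $(A,\sigma)$ be a central simple $F$-algebra with orthogonal involution.
If $P(A,\sigma)$ contains a subfield $S\supseteq F$ of $A$ with $[S:F]=\deg A$, then $(A,\sigma)$ is totally decomposable.
\end{prop}

\begin{proof}
We argue by induction on $\deg A$, and may assume that $S\neq F$.
Let $K\supseteq F$ be maximal among the proper subfields of $S$ and let $u\in S\setminus K$.
Then $S=K(u)$ and $[S:K]=2$, because $u^2\in F$.
By (b), we have $C_A(S)=S$, and $Q=C_A(K)$ is a quaternion $K$-algebra containing $S$.
As $\sigma$ fixes $K$ elementwise, it restricts to a $K$-linear involution of $Q$.
By (a) there is a symmetric element $y\in Q\setminus S$.

Set $v=[y,u]\in Q$.
Then $v\neq0$, since $y\notin C_A(S)$.
By (\ref{comm}) we have $[u,v]=[u^2,y]=0$, hence $v\in C_A(S)=S$.
Also $v\notin K$, for otherwise
\[1=v^{-1}yu+\sigma(v^{-1}yu)\in\alt(A,\sigma).\]
So $v=\alpha+\beta u$ with $\alpha\in K$ and $\beta\in K^\times$, which gives $[y,v]=\beta v$.
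Keeping $v$ and replacing $y$ by the symmetric element $\beta^{-1}y$, we may assume that $[y,v]=v$.

Put $z=y^2$.
Then $[z,v]=v$ by (\ref{comm}).
Hence $y^2+y$ commutes with $K(v)=S$, so it lies in $S$, and
\[z^2+z=(y^2+y)^2\in F.\]
By (c), the symmetric elements $z$ and $v$ generate a $\sigma$-stable quaternion $F$-algebra $H\subseteq Q$.
With $B=C_A(H)$ we get $(A,\sigma)\simeq(H,\sigma|_H)\otimes(B,\sigma|_B)$.
Now $\sigma|_B$ is orthogonal by (a), $K\subseteq P(B,\sigma|_B)$ and $[K:F]=\deg B$.
The induction hypothesis applied to $B$ and $K$ finishes the proof.
\end{proof}

Next we give a direct proof of \cite[(6.2)]{dolphin}.
The two cases below are those which appear in \cite[(6.6)]{mn2}.

\begin{prop}\label{dich}
A totally decomposable algebra with orthogonal involution $(A,\sigma)$ over $F$ is anisotropic or metabolic.
\end{prop}

\begin{proof}
Write $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma_i)$.
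In $Q_i$, the symmetric elements and the elements of reduced trace zero form two subspaces of dimension $3$.
Hence there is a symmetric $v_i\in Q_i\setminus F$ with $v_i^2\in F$.
The endomorphism $x\mapsto[v_i,x]$ of $Q_i$ has square zero by (\ref{comm}) and a $2$-dimensional kernel by (c).
Its image therefore equals its kernel, so $[v_i,t_i]=1$ for some $t_i\in Q_i$.
The commutative algebra $S=F[v_1]\otimes\cdots\otimes F[v_n]$ has dimension $2^n$ and lies in $P(A,\sigma)$.

Suppose that $S$ is not a field, and let $r$ be the least index for which $F[v_1,\dots,v_r]$ is not a field.
Then $v_r^2=s^2$ for some $s\in F[v_1,\dots,v_{r-1}]$.
The element $w=v_r+s$ is symmetric, and with $t=t_r$ we have
\[w^2=0,\qquad wt+tw=1.\]
It follows that $wtw=w$, so $e=wt$ is an idempotent with $eA=wA$ and $\sigma(e)e=\sigma(t)w^2t=0$.
If $wx=0$, then $x=wtx$.
Thus the kernel of left multiplication by $w$ on $A$ equals its image $wA$.
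Hence $\dim_FeA=\frac12\dim_FA$, and $\sigma$ is metabolic.

Suppose now that $S$ is a field, and that $\sigma(x)x=0$ for some $x\neq0$.
The span $SxA$ is a nonzero module over $S\otimes_FA^{\mathrm{op}}$, a central simple $S$-algebra of degree $2^n$.
So $\dim_SSxA\geqslant2^n=\dim_SA$, and we can write $1=\sum_ix_i$, where $x_i=s_ixa_i$ with $s_i\in S$ and $a_i\in A$.
As $s_i^2\in F$, we have $\sigma(x_i)x_i=s_i^2\sigma(a_i)\sigma(x)xa_i=0$.
Therefore
\[1=\sigma(1)\cdot1=\textstyle\sum_{i<j}\bigl(\sigma(x_i)x_j+\sigma(x_j)x_i\bigr)\in\alt(A,\sigma),\]
contrary to (a).
Hence $\sigma$ is anisotropic.
\end{proof}

\section{Recognizing Pfister involutions}
The following fact is deduced in the proof of \cite[(4.4)]{sep} from the theory of direct parts in \cite{dolphin2}.
We obtain it by observing that all lagrangians have a nonzero vector in common.

\begin{lem}\label{met}
Let $(A,\sigma)$ be a central simple $F$-algebra with orthogonal involution and let $L/F$ be a finite Galois extension which splits $A$.
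If $\sigma_L$ is metabolic, then $\sigma$ is isotropic.
\end{lem}

\begin{proof}
Identify $(A,\sigma)_L$ with $\ad(\bb)$ for a bilinear space $(V,\bb)$ over $L$.
Since $\bb$ is not alternating, $V_0=\{v\in V\mid\bb(v,v)=0\}$ is a proper subspace, so $V_0^\perp\neq0$.
Every lagrangian $W$ lies in $V_0$, hence $W=W^\perp\supseteq V_0^\perp$.

Let $J$ be the set of all $x\in A_L$ such that $ex=x$ for every metabolic idempotent $e\in A_L$.
This $L$-subspace is nonzero, as it contains all endomorphisms with image in $V_0^\perp$.
It is stable under the Galois group, which permutes the metabolic idempotents.
By (d) it contains a nonzero $x\in A$.
Taking any metabolic idempotent $e$, we get $\sigma(x)x=\sigma(x)\sigma_L(e)ex=0$.
\end{proof}

The next lemma is the main step.
The link between square-central elements and metabolicity over a quadratic extension goes back to \cite{bst} in characteristic not two and to \cite{radical} in characteristic two.
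Commutativity is derived from the injectivity of a totally singular form, as in \cite[\S3]{alt}.

\begin{lem}\label{split}
Let $(V,\bb)$ be a nonzero anisotropic symmetric bilinear space over a field $L$.
Suppose that $\ad(\bb)_M$ is anisotropic or metabolic for every quadratic extension $M/L$.
Then $P=P(\ad(\bb))$ is a subfield of $\End_L(V)$ and $[P:L]=\dim_LV$.
\end{lem}

\begin{proof}
Recall that $q(x)=\bb(x,x)$ is injective on $V$.
After scaling $\bb$, we have $q(v_0)=1$ for some $v_0\in V$.
For $u\in P$ and $x\in V$,
\begin{equation}\label{mult}
q(ux)=\bb(x,u^2x)=u^2q(x).
\end{equation}
If $u,u'\in P$, this gives $q(uu'x)=q(u'ux)$ for all $x$, so $uu'=u'u$.
Hence $P$ is a commutative $L$-subalgebra.
It is a field, since by (\ref{mult}) $u^2=0$ implies $u=0$.
In particular, the $L$-linear map $P\rightarrow V$, $u\mapsto uv_0$, is injective.

To see that this map is onto, let $v\in V$ and $a=q(v)$.
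It suffices to find $u\in P$ with $u^2=a$, for then $q(uv_0)=q(v)$ by (\ref{mult}), that is, $uv_0=v$.
If $a$ is a square in $L$, a scalar $u$ will do.
Otherwise let $M=L(\theta)$, where $\theta^2=a$.
The nonzero vector $v+\theta v_0$ of $V_M=V\oplus\theta V$ is isotropic, so by hypothesis $V_M$ contains a lagrangian $W$.
We have $\dim_LW=\dim_LV$, and $W\cap V=0$ because $\bb$ is anisotropic.
Hence $W$ is a graph: $W=\{ux+\theta x\mid x\in V\}$ for some $u\in\End_L(V)$.
For all $x,y\in V$,
\[0=\bb_M(ux+\theta x,uy+\theta y)=\bb(ux,uy)+a\bb(x,y)+\theta\bigl(\bb(ux,y)+\bb(x,uy)\bigr).\]
The coefficient of $\theta$ shows that $u$ is symmetric, and the remaining terms then show that $u^2=a$.
\end{proof}

\begin{prop}\label{key}
Let $(A,\sigma)$ be a central simple $F$-algebra with anisotropic orthogonal involution and let $L/F$ be a finite Galois extension which splits $A$.
If $(A,\sigma)_M$ is anisotropic or metabolic for every extension $M/L$ of degree at most $2$, then $(A,\sigma)$ is totally decomposable.
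\end{prop}

\begin{proof}
By Lemma \ref{met}, $\sigma_L$ is not metabolic, so it is anisotropic.
By Lemma \ref{split}, $P=P(A_L,\sigma_L)$ is a field of degree $\deg A$ over $L$.
By its definition, $P$ is stable under the Galois group.
Hence (d) shows that $P(A,\sigma)=P\cap A$ is a field of degree $\deg A$ over $F$, and Proposition \ref{dec} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(A,\sigma)$ is totally decomposable, so is every $(A,\sigma)_K$, and (2) follows from Proposition \ref{dich}.
The converse is Proposition \ref{key}, for any finite Galois splitting field $L$ of $A$.
\end{proof}

\begin{rem}
The hypothesis on the degree of $A$ was never used: condition (2) forces $\deg A$ to be a power of two.
Moreover, it is enough to test (2) on one finite Galois splitting field and on its inseparable quadratic extensions.
\end{rem}

We end by recovering the two further characterizations in \cite[(4.6)]{sep}.
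The first of them is proved in the preprint \cite{pf} for direct involutions and for algebras Brauer-equivalent to a quaternion algebra, and in general in the published version.

\begin{cor}
The conditions of Theorem \ref{main} are also equivalent to each of the following.
\begin{itemize}
  \item [(3)] Over each splitting field of $A$, $\sigma$ becomes adjoint to a bilinear Pfister form.
  \item [(4)] $(A,\sigma)_K$ is totally decomposable for some finite separable extension $K/F$.
\end{itemize}
\end{cor}

\begin{proof}
The implication $(1)\Rightarrow(3)$, which we only quote, is \cite[(7.5)]{dolphin}; it plays no part in Theorem \ref{main}.
The adjoint involution of a Pfister form is totally decomposable, so $(3)\Rightarrow(4)$ by (d).
Assume (4), and choose a finite Galois extension $L/F$ which contains $K$ and splits $A$.
By Proposition \ref{dich}, $(A,\sigma)_M$ is anisotropic or metabolic for all $M/L$.
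Proposition \ref{key} now gives (1).
\end{proof}

\end{document}
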